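\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\ip}[2]{(\!({#1},{#2})\!)}
\newcommand{\tn}[1]{|\kern-.4mm\|{#1}|\kern-.4mm\|}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\title{Hypocoercivity and instability of the SUPG method\\ for evolution problems on non-uniform meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the question of whether the streamline upwind Petrov-Galerkin (SUPG) method for time-dependent convection-diffusion problems is stable when its parameter is proportional to the local meshsize. In general it is not. Already for linear elements on quasi-uniform meshes, and with the parameter recommended by Brooks and Hughes, there are solutions growing like $e^{\gamma t/h}$, and the method diverges for some smooth data. We then determine how much variation of the parameter can be tolerated. A \emph{hypocoercive} inner product with mesh-dependent weights shows that relative fluctuations of size $\eta$ cause growth at a rate of at most $C(1+\eta^{2+2/p}/h)$ for elements of degree $p$. This rate is attained for every even $p$. Below the resulting threshold, we prove stability and error bounds of order $p+1/2$ for time-dependent coefficients and graded meshes, both for the spatially discrete method and for implicit Euler timestepping with arbitrarily small timesteps.
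\end{abstract}

\section{Introduction}
Convection-dominated evolution problems are very often discretised by the streamline upwind Petrov-Galerkin (SUPG) method in space, followed by a standard timestepping scheme. The method is due to Brooks \& Hughes \cite{BH}, with one-dimensional precursors by Dendy \cite{Dendy}, Wahlbin \cite{Wahlbin} and Raymond \& Garder \cite{RG}. It involves one parameter on each element, normally taken proportional to the size of that element. For stationary problems this choice is fully justified. For evolution problems, even its stability has remained open.

The difficulty is visible for the periodic transport equation $u_t+Du=0$, where $D:=b\cdot\nabla$ and $b$ is stationary and solenoidal. The method seeks $U(t)$ in a continuous finite element space $V_h$, such that
\[
(U_t+DU,V+\delta DV)=0\qquad\text{for all }V\in V_h,
\]
with $\delta>0$ the SUPG parameter. The usual choice $V=U$ leaves the term $(U_t,\delta DU)$, which has no sign. If $\delta$ is a \emph{constant}, we may take $V=U+\delta U_t$ instead, to find
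\begin{equation}\label{eq:const}
\frac12\frac{\rm d}{{\rm d}t}\big(\|U\|^2+\delta^2\|DU\|^2\big)+\delta\|U_t+DU\|^2=0 .
\end{equation}
This test function leaves $V_h$ as soon as $\delta$ differs from one element to the next.

The available theory reflects this obstruction. Bochev, Gunzburger \& Shadid \cite{BGS} studied the stability of the individual implicit steps for small timesteps. Burman \cite{Burman} used the test function behind \eqref{eq:const} to prove stability and convergence for transport problems with a single parameter; see Burman \& Smith \cite{BS} for convection-diffusion. John \& Novo \cite{JN} treated general meshes and coefficients when $\delta$ is bounded by a multiple of the timestep, so that the stabilisation disappears in the time-continuous limit. They obtained optimal bounds with $\delta\sim h$ for uniform meshes, a single parameter and stationary coefficients. The general case was left open; see also the survey by John, Knobloch \& Novo \cite{JKN}. One can avoid the issue by changing the method, for instance by including $V_t$ in the stabilisation \cite{JNP,BDG}, or by tracking subscales in time \cite{CPGB}. For the original method we are not aware of a proof of stability with local parameters, nor of a counterexample.

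Our approach comes from a different problem. For the Kolmogorov equation, Dong, Georgoulis \& Herbert \cite{DGH} combined SUPG with an inner product containing element-wise derivative terms, in the spirit of Villani's hypocoercivity \cite{Villani}; see also \cite{DG}. Their cross term produces dissipation in a direction where the equation has none, and their weights are scaled with the mesh so that inverse estimates absorb the remainders. In the present setting, \eqref{eq:const} dissipates only the \emph{material} derivative $U_t+DU$, while a variation of $\delta$ produces terms in the \emph{streamline} derivative $DU$. We recover control of the latter from a chain of $p$ mesh-weighted cross terms. Unlike in \cite{DGH}, these terms enter the analysis only, and the method is not modified.

We obtain three results. 1) The method with $\delta|_T=\theta h_T/|b|$ is unstable in general (Theorem \ref{thm:unstable}). For linear elements in one dimension and the value $\theta=1/\sqrt{15}$, recommended for transient problems in \cite{BH}, it suffices that the element lengths alternate with a ratio larger than $3$. In two dimensions, every $\theta>0$ fails on a very simple mesh. 2) If $\delta$ differs from a slowly varying function $\tau\sim h$ by a relative amount $\eta$, then, for elements of degree $p$ and zero forcing,
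\begin{equation}\label{eq:intro}
\|U(t)\|\le C\exp\big(C(1+\eta^{2+2/p}h^{-1})t\big)\|U(0)\| .
\end{equation}
For $\eta=O(h^{p/(2p+2)})$ this yields stability and error bounds of order $p+1/2$, uniformly in the diffusion coefficient and in the timestep. The coefficients may depend on time, and a local version covers graded meshes (Theorems \ref{thm:semi} and \ref{thm:full}). 3) The exponent in \eqref{eq:intro} is sharp for every even $p$ (Theorem \ref{thm:sharp}). We do not know whether it is sharp for odd $p$.

Section \ref{sec:test} introduces the method and the test function on which the analysis rests. The hypocoercive inner product is constructed in Section \ref{sec:hypo}, where the spatially discrete method is analysed, and timestepping is added in Section \ref{sec:full}. The counterexamples are given in Section \ref{sec:unstable}.

\subsection*{Notation}
Let $\Omega$ be a bounded polytopal domain in $\mathbb{R}^d$, or the unit torus, with $d\le3$. We write $(\cdot,\cdot)_T$ and $\|\cdot\|_T$ for the inner product and norm of $L_2(T)$, and omit the subscript for $\Omega$. The mesh $\cT$ is conforming, simplicial and shape-regular, with $h_T:={\rm diam}(T)$ and $h:=\max_Th_T$. The space $V_h$ consists of the continuous functions that belong to $\mathbb{P}_p(T)$, $p\ge1$, on each $T\in\cT$ and vanish on $\partial\Omega$. We denote by $\Pi$ the Lagrange interpolant and by $\Delta_\cT$ the element-wise Laplacian. The inverse estimate $\|\nabla v\|_T\le C_{inv}h_T^{-1}\|v\|_T$, for $v\in\mathbb{P}_p(T)$, is used without further mention.

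\section{A special test function}\label{sec:test}
We consider the problem
\begin{equation}\label{eq:pde}
u_t+b\cdot\nabla u+cu-\varepsilon\Delta u=f\quad\text{in }\Omega\times(0,t_f],\qquad u=0\quad\text{on }\partial\Omega\times(0,t_f],
\end{equation}
with $\varepsilon\ge0$, $b\in W^{1,\infty}(\Omega\times(0,t_f))^d$, $c\in C([0,t_f];L_\infty(\Omega))$ and $f\in C([0,t_f];L_2(\Omega))$. Let $\delta\in C([0,t_f];L_\infty(\Omega))$ be the SUPG parameter and $D:=b\cdot\nabla$. It is convenient to treat the time derivative as an independent argument $z$. At each time, we set
\[
\cB(z,w;V):=(z+Dw+cw,V+\delta DV)+\varepsilon(\nabla w,\nabla V)-\varepsilon(\Delta_\cT w,\delta DV).
\]
The spatially discrete SUPG method reads: given $U(0)\in V_h$, find $U(t)\in V_h$, such that
\begin{equation}\label{eq:supg}
\cB(U_t,U;V)=(f,V+\delta DV)\qquad\text{for all }V\in V_h .
\end{equation}

In Sections \ref{sec:test}--\ref{sec:full}, we compare $\delta$ with a slowly varying profile $\tau$.

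\begin{assumption}\label{ass}
There are a positive Lipschitz function $\tau$ on $\bar\Omega\times[0,t_f]$ and positive numbers $\theta_*$, $L$ and $\eta_T$, $T\in\cT$, such that, almost everywhere in $T\times(0,t_f)$,
\begin{gather}
\tau\,(1+|b|+\varepsilon h_T^{-1})\le\theta_*h_T,\qquad|\tau_t|\le L\tau,\label{eq:A1}\\
|\delta-\tau|\le\eta_T\tau,\qquad h_T|\nabla\tau|\le\eta_T^2\tau.\label{eq:A2}
\end{gather}
Moreover, $h\le h_0$ and $\eta_T\le\eta_0$. If both $p\ge2$ and $\varepsilon>0$, we also require $\theta_*\le\theta_0$.
\end{assumption}

The threshold $\theta_0$ and the generic constant $C_*$ depend only on $d$, $p$ and the shape-regularity. The thresholds $h_0,\eta_0\le1/2$ and the generic constant $C$ depend, in addition, on $\theta_*$, $L$, $\|b\|_{W^{1,\infty}}$ and $\|c\|_{L_\infty}$. None of them depends on $\varepsilon$ or on the element sizes. Let $\tau_T(t)$ and $b_T(t)$ be the values of $\tau$ and $b$ at the barycentre of $T$. Our bounds are expressed in terms of
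\begin{equation}\label{eq:sigma}
\sigma:=1+\sup_{T\in\cT,\ 0\le t\le t_f}\frac{\eta_T^{2+2/p}}{\tau_T(t)} .
\end{equation}

\begin{remark}[Admissible parameters]\label{rem:adm}
Suppose that \eqref{eq:A1} holds with $\tau\sim h_T$, and that
\[
|\nabla\tau|\lesssim\tau^{p/(p+1)},\qquad|\delta-\tau|\lesssim h_T^{p/(2p+2)}\tau .
\]
Then we can take $\eta_T\sim h_T^{p/(2p+2)}$, and $\sigma$ is bounded. The first condition says that $\tau^{1/(p+1)}$ is Lipschitz, so the mesh need not be quasi-uniform. On any quasi-uniform mesh with $\varepsilon\lesssim h$, a suitable multiple of $h/(1+|b|)$ is admissible.
\end{remark}

Fix a time $t$ and two functions $z,w\in V_h$. We shall use throughout the abbreviations
\[
r:=z+Dw,\qquad R^2:=\|\sqrt\tau\,r\|^2+\varepsilon\|\nabla w\|^2,\qquad S^2:=\sum_{T\in\cT}\eta_T^2\tau_T\|Dw\|_T^2 .
\]
Here $R^2$ is the dissipation offered by the method, whereas $S^2$ will be the cost of varying $\delta$. By \eqref{eq:A2}, $\tau$ is within a factor $2$ of $\tau_T$ on $T$. By \eqref{eq:A1}, $\|\tau Dv\|_T\le C\|v\|_T$ for $v\in\mathbb{P}_p(T)$. Since $z=r-Dw$, it follows that
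\begin{equation}\label{eq:z}
\sum_{T\in\cT}\eta_T^2\tau_T\|z\|_T^2\le C(\eta_0^2R^2+S^2),\qquad\|\tau z\|\le C(\sqrt hR+\|w\|).
\end{equation}
Our substitute for the test function in \eqref{eq:const} is
\begin{equation}\label{eq:V}
V:=w+\Pi(\tau z)=w+\tau z+\zeta\in V_h .
\end{equation}
On $T$ we have $\zeta=\Pi((\tau-\tau_T)z)-(\tau-\tau_T)z$ and $|\tau-\tau_T|+h_T|\nabla\tau|\le C_*\eta_T^2\tau_T$, whence
\begin{equation}\label{eq:zeta}
\|\zeta\|_T+h_T\|\nabla\zeta\|_T\le C_*\eta_T^2\tau_T\|z\|_T .
\end{equation}

\begin{lemma}\label{lem:test}
The function \eqref{eq:V} satisfies $V+\delta DV=w+\tau r+\tau^2Dz+g$, with
\[
\|\tau^{-1/2}g\|\le C(\eta_0R+S),\qquad\|V+\delta DV\|\le C(\sqrt hR+\|w\|),\qquad\sqrt\varepsilon\|\nabla V\|\le C_*(1+\theta_*)R .
\]
\end{lemma}
\begin{proof}
Expanding, we find $g=\zeta+\tau D\zeta+\tau(D\tau)z+(\delta-\tau)DV$. Since $|D\tau|\le\theta_*\eta_T^2$ and $\|DV\|_T\le\|Dw\|_T+C\|z\|_T$, the bounds \eqref{eq:A2} and \eqref{eq:zeta} give $\|g\|_T\le C\eta_T\tau_T(\|z\|_T+\|Dw\|_T)$. The first estimate now follows from \eqref{eq:z}. So does the second, because $\|V+\delta DV\|\le C\|V\|\le C(\|w\|+\|\tau z\|)$. For the third, \eqref{eq:A1} yields
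\[
\sqrt\varepsilon\|\nabla\Pi(\tau z)\|_T\le C_*\frac{\sqrt\varepsilon\,\tau_T}{h_T}\big(\|r\|_T+\|Dw\|_T\big)\le C_*\big(\sqrt{\theta_*}\|\sqrt\tau r\|_T+\theta_*\sqrt\varepsilon\|\nabla w\|_T\big).\qedhere
\]
\end{proof}

\section{A hypocoercive inner product for the SUPG method}\label{sec:hypo}

\subsection{Coercivity up to a streamline term}
We begin with the inner product suggested by \eqref{eq:const}, viz.,
\[
\ip{z}{w}_0:=(z,w)+(\nabla z,(\tau^2bb^T+\varepsilon\tau I)\nabla w).
\]
For $z,w\in V_h$, it satisfies $\ip ww_0\ge\|w\|^2$ and $|\ip zw_0|+|\partial_t\ip zw_0|\le C\|z\|\|w\|$, by \eqref{eq:A1}. Here and below, $\partial_t$ applied to a bilinear form acts on its coefficients only.

\begin{lemma}\label{lem:coer}
If $\theta_0$, $h_0$ and $\eta_0$ are small enough, there is a constant $C_1$, with the same dependencies as $C$, such that
\[
\cB(z,w;V)\ge\ip zw_0+\tfrac12R^2-C_1S^2-C\|w\|^2
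\]
for all $z,w\in V_h$, with $V$ as in \eqref{eq:V}.
\end{lemma}
\begin{proof}
Integration by parts gives
\[
(r,w+\tau r+\tau^2Dz)=(z,w)+(\tau Dz,\tau Dw)+\|\sqrt\tau r\|^2-\tfrac12(\nabla\cdot b,w^2)-\tfrac12(\nabla\cdot(\tau^2b),z^2).
\]
As $|\nabla\cdot(\tau^2b)|\le C(\eta_T^2\tau+\tau^2)$, the last two terms are bounded by $C((\eta_0^2+h)R^2+S^2+\|w\|^2)$, due to \eqref{eq:z}. From Lemma \ref{lem:test}, we have
\[
|(r,g)|\le CR(\eta_0R+S),\qquad|(cw,V+\delta DV)|\le C\|w\|(\sqrt hR+\|w\|).
\]
Turning to the diffusion, we write
\[
\varepsilon(\nabla w,\nabla V)=\varepsilon\|\nabla w\|^2+\varepsilon(\tau\nabla z,\nabla w)+\varepsilon(\nabla w,z\nabla\tau+\nabla\zeta).
\]
By \eqref{eq:zeta} and $\varepsilon\tau\le\theta_*h_T^2$, the last term is at most $C\sum_T\sqrt\varepsilon\|\nabla w\|_T\,\eta_T^2\sqrt{\tau_T}\|z\|_T\le CR(\eta_0R+S)$ in modulus. The term containing $\Delta_\cT w$ vanishes if $p=1$ or $\varepsilon=0$. Otherwise,
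\[
\varepsilon|(\Delta_\cT w,\delta DV)|\le C_*\theta_*\varepsilon\|\nabla w\|\|\nabla V\|\le C_*\theta_*(1+\theta_*)R^2\le\tfrac14R^2,
\]
upon choosing $\theta_0$ small. We add these relations, apply Young's inequality, and take $h_0,\eta_0$ small.
\end{proof}

\subsection{Numerical hypocoercivity}
The dissipation $R^2$ does not control $S^2$: it may vanish while $Dw$ does not. To generate the missing term, we introduce the frozen streamline derivative $X_T:=\tau_Tb_T\cdot\nabla$. As an operator on $\mathbb{P}_p(T)$, it is bounded by $C$, together with its time derivative, and it satisfies $X_T^{p+1}=0$. For a number $1\le\Lambda\le1/\eta_0$, we set $\kappa_T:=(\Lambda\eta_T)^{1/p}\le1$, $\beta_j:=2^{j^2}$, and
\[
\mathcal{A}(z,w):=\sum_{T\in\cT}\eta_T^2\sum_{j=1}^p\beta_j\kappa_T^{2-2j}\Big((X_T^{j-1}z,X_T^jw)_T+(X_T^jz,X_T^{j-1}w)_T\Big).
\]

\begin{lemma}[Cross terms]\label{lem:cross}
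For all $z,w\in V_h$, and with $C$ independent of $\Lambda$, we have
\[
|\mathcal{A}(z,w)|+|\partial_t\mathcal{A}(z,w)|\le C\Lambda^{-2}\|z\|\|w\|,\qquad
4\mathcal{A}(z,w)+S^2\le C\Lambda^{-2}R^2+C\Lambda^2\sigma\|w\|^2 .
\]
\end{lemma}
\begin{proof}
The first bound holds because $\eta_T^2\kappa_T^{2-2j}\le\eta_T^2\kappa_T^{-2p}=\Lambda^{-2}$. For the second, we fix $T$, denote its contribution to $\mathcal{A}(z,w)$ by $\mathcal{A}_T$, and drop the index from $\eta_T$, $\kappa_T$ and $X_T$. We have
\[
\tau_Tz=-Xw+\varrho,\qquad\varrho:=\tau_T\big(r+(b_T-b)\cdot\nabla w\big)\in\mathbb{P}_p(T),\qquad\|\varrho\|_T\le C\tau_T(\|r\|_T+\|w\|_T).
\]
Let $y_j:=\kappa^{-j}X^jw$, so that $y_0=w$ and $y_{p+1}=0$, and let $Y^2:=\sum_{j=1}^p\|y_j\|_T^2$. Substituting for $z$, we get
\[
\frac{\tau_T}{\eta^2}\mathcal{A}_T\le-\kappa^2\sum_{j=1}^p\beta_j\big(\|y_j\|_T^2+(y_{j+1},y_{j-1})_T\big)+C\kappa^{1-p}\|\varrho\|_T(Y+\|w\|_T).
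\]
The identity $\beta_{j-1}\beta_{j+1}=4\beta_j^2$ implies
\[
\beta_j|(y_{j+1},y_{j-1})_T|\le\tfrac14\big(\beta_{j-1}\|y_{j-1}\|_T^2+\beta_{j+1}\|y_{j+1}\|_T^2\big).
\]
Since $\beta_0=1$ and $\beta_j\ge2$ for $j\ge1$, the sum above is at least $Y^2-\frac14\|w\|_T^2$. Young's inequality and $\kappa^2Y^2\ge\|Xw\|_T^2$ then give
\[
\mathcal{A}_T\le\frac{\eta^2}{\tau_T}\Big(-\tfrac12\|Xw\|_T^2+\kappa^2\|w\|_T^2\Big)+C\Lambda^{-2}\tau_T\big(\|r\|_T^2+\|w\|_T^2\big).
\]
Finally, $\tau_T^2\|Dw\|_T^2\le2\|Xw\|_T^2+C\tau_T^2\|w\|_T^2$ and $\eta^2\kappa^2/\tau_T\le\Lambda^2\sigma$. Summation over $T$ completes the proof.
\end{proof}

We now define
\[
\ip zw_A:=\ip zw_0+4(C_1+1)\mathcal{A}(z,w),\qquad\|w\|_A^2:=\ip ww_A .
\]

\begin{lemma}[Hypocoercivity]\label{lem:hypo}
There are choices of $\Lambda$ and $\eta_0$ for which $\ip\cdot\cdot_A$ is an inner product on $V_h$, with
\begin{equation}\label{eq:equiv}
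\|w\|_A^2\ge\tfrac12\|w\|^2,\qquad|\ip zw_A|+|\partial_t\ip zw_A|\le C\|z\|\|w\|,
\end{equation}
and such that, for all $z,w\in V_h$,
\begin{equation}\label{eq:hypo}
\cB(z,w;w+\Pi(\tau z))\ge\ip zw_A+\tfrac14R^2+S^2-C\sigma\|w\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Choose $\Lambda$ so that $4(C_1+1)C\Lambda^{-2}\le1/4$, for the constant $C$ of Lemma \ref{lem:cross}, and then reduce $\eta_0$ so that $\Lambda\eta_0\le1$. Lemmata \ref{lem:coer} and \ref{lem:cross} give both claims.
\end{proof}

Taking $w=0$ in \eqref{eq:hypo} shows that the mass matrix of \eqref{eq:supg} is invertible. Hence \eqref{eq:supg} has a unique solution.

\begin{remark}
Without the cross terms, one can only use $S^2\le C\max_T(\eta_T^2/\tau_T)\|w\|^2$. This gives the exponent $2$ in place of the sharp $2+2/p$, and it forces $|\nabla\tau|\lesssim\tau$ in Remark \ref{rem:adm}, which excludes local refinement.
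\end{remark}

\subsection{Error estimate}
Let $u\in H^1(0,t_f;H^{p+1}(\Omega))$ solve \eqref{eq:pde}, and set $\rho:=u-\Pi u$. The approximation error is measured by
\[
\mathcal{E}(v)^2:=\sum_{T\in\cT}h_T^{2p}\Big(\frac{h_T^2}{\tau_T}+\varepsilon\Big)|v|_{H^{p+1}(T)}^2,\qquad\mathcal{F}(v)^2:=\sum_{T\in\cT}h_T^{2p+2}|v|_{H^{p+1}(T)}^2 .
\]
Standard interpolation estimates and \eqref{eq:A1} give $\mathcal{F}(u)\le C\mathcal{E}(u)$ and
\begin{equation}\label{eq:interp}
\|\rho\|^2+\|\tau^{-1/2}\rho\|^2+\|\sqrt\tau\nabla\rho\|^2+\varepsilon\|\nabla\rho\|^2+\varepsilon\sum_{T\in\cT}h_T^2\|\Delta\rho\|_T^2\le C\mathcal{E}(u)^2 .
\end{equation}
We define a corrector $\chi(t)\in V_h$ by
\[
\ip\chi v_A=(\rho,v)+(\tau D\rho,\tau Dv)\qquad\text{for all }v\in V_h .
\]
Using \eqref{eq:A1} and \eqref{eq:equiv} in this relation and in its time derivative, we find
\begin{equation}\label{eq:chi}
\|\chi\|\le C\mathcal{F}(u),\qquad\|\chi_t\|\le C(\mathcal{F}(u)+\mathcal{F}(u_t)).
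\end{equation}

\begin{lemma}\label{lem:key}
At a fixed time, let $z,w\in V_h$ and $\psi\in L_2(\Omega)$ satisfy $\cB(z,w;v)=-\cB(\psi,\rho;v)$ for all $v\in V_h$. Then $\xi:=w+\chi$ satisfies
\begin{equation}\label{eq:key}
\ip z\xi_A+\tfrac18R^2\le C\sigma\big(\|\xi\|_A^2+\mathcal{F}(u)^2\big)+C\big(\|\psi\|^2+\mathcal{E}(u)^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $V$ be as in \eqref{eq:V}. Integration by parts gives $(D\rho,w)=(\rho,z)-(\rho,r)-(\rho\nabla\cdot b,w)$. Together with the decomposition in Lemma \ref{lem:test}, this yields
\[
\begin{aligned}
\cB(\psi,\rho;V)-\ip z\chi_A=&\ (\psi+c\rho,V+\delta DV)-(\rho,r)-(\rho\nabla\cdot b,w)+(D\rho,\tau r+g)\\
&+\varepsilon(\nabla\rho,\nabla V)-\varepsilon(\Delta_\cT\rho,\delta DV).
\end{aligned}
\]
By Lemma \ref{lem:test}, \eqref{eq:interp} and $\delta|b|\le Ch_T$, the right-hand side is at most $C(\|\psi\|+\mathcal{E}(u))(\|w\|+R+S)$ in modulus. We insert this into \eqref{eq:hypo}, apply Young's inequality, and use $\|w\|\le\|\xi\|+C\mathcal{F}(u)$.
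\end{proof}

We can now state the bounds for the spatially discrete method. We write $\tn v^2:=\|\sqrt\tau(v_t+Dv)\|^2+\varepsilon\|\nabla v\|^2$.

\begin{theorem}\label{thm:semi}
Under Assumption \ref{ass}, the solution of \eqref{eq:supg} satisfies, for $0\le t\le t_f$,
\begin{equation}\label{eq:stab}
\|U(t)\|^2+\int_0^t\tn U^2\ud s\le Ce^{C\sigma t}\Big(\|U(0)\|^2+\int_0^t\|f\|^2\ud s\Big).
\end{equation}
If $u\in H^1(0,t_f;H^{p+1}(\Omega))$ solves \eqref{eq:pde}, then $e:=u-U$ satisfies
\begin{equation}\label{eq:err}
\|e(t)\|^2+\int_0^t\tn e^2\ud s\le Ce^{C\sigma t}\Big(\|e(0)\|^2+\max_{[0,t]}\mathcal{F}(u)^2+\int_0^t\big(\mathcal{E}(u)^2+\mathcal{F}(u_t)^2\big)\ud s\Big).
\end{equation}
\end{theorem}
\begin{proof}
By consistency, Lemma \ref{lem:key} applies with $w=\Pi u-U$, $z=w_t$ and $\psi=\rho_t$. From \eqref{eq:equiv}, we have
\[
\frac12\frac{\rm d}{{\rm d}t}\|\xi\|_A^2\le\ip z\xi_A+C\|\chi_t\|^2+C\|\xi\|_A^2 .
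\]
Hence, \eqref{eq:key} and \eqref{eq:chi} give
\[
\frac{\rm d}{{\rm d}t}\|\xi\|_A^2+\frac14\tn w^2\le C\sigma\big(\|\xi\|_A^2+\mathcal{F}(u)^2\big)+C\big(\mathcal{E}(u)^2+\mathcal{F}(u_t)^2\big).
\]
Gr\"onwall's Lemma, $\sigma t\le e^{\sigma t}$ and the triangle inequality imply \eqref{eq:err}. For \eqref{eq:stab}, we repeat the argument with $u$, $\rho$ and $\chi$ replaced by zero, $w=U$ and $\psi=-f$.
\end{proof}

In the setting of Remark \ref{rem:adm}, with $U(0)=\Pi u(0)$, the error is therefore of order $h^{p+1/2}$, uniformly in $\varepsilon$.

\section{A fully discrete method}\label{sec:full}
Since \eqref{eq:hypo} holds for independent arguments $z$ and $w$, it applies equally to difference quotients. Let $k$ be the timestep, $t_n:=nk\le t_f$ and $\bar\partial U^n:=(U^n-U^{n-1})/k$. The implicit Euler method reads: find $U^n\in V_h$, such that
\begin{equation}\label{eq:euler}
\cB(\bar\partial U^n,U^n;V)=(f,V+\delta DV)\qquad\text{for all }V\in V_h,
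\end{equation}
with $f$ and all coefficients evaluated at $t_n$.

\begin{theorem}\label{thm:full}
Under Assumption \ref{ass}, there is $c_0>0$, with the same dependencies as $C$, such that for every $k\le c_0/\sigma$ the method \eqref{eq:euler} is uniquely solvable and
\[
\|U^n\|^2\le Ce^{C\sigma t_n}\Big(\|U^0\|^2+k\sum_{j=1}^n\|f(t_j)\|^2\Big).
\]
If $u\in H^1(0,t_f;H^{p+1}(\Omega))\cap H^2(0,t_f;L_2(\Omega))$ solves \eqref{eq:pde}, then
\[
\begin{aligned}
\|u(t_n)-U^n\|^2\le Ce^{C\sigma t_n}\Big(&\|u(0)-U^0\|^2+\max_{[0,t_n]}\mathcal{F}(u)^2+k\sum_{j=1}^n\mathcal{E}(u(t_j))^2\\
&+\int_0^{t_n}\big(\mathcal{F}(u_t)^2+k^2\|u_{tt}\|^2\big)\ud s\Big).
\end{aligned}
\]
\end{theorem}
\begin{proof}
If $U^{n-1}=0$ and $f(t_n)=0$, then \eqref{eq:hypo} gives $\|U^n\|_A^2\le C\sigma k\|U^n\|_A^2$. Thus $U^n=0$ for $c_0$ small, which proves solvability.

Lemma \ref{lem:key} applies at $t_n$ with $w^n=\Pi u(t_n)-U^n$, $z=\bar\partial w^n$ and $\psi=u_t(t_n)-\Pi\bar\partial u(t_n)$. Taylor's formula and \eqref{eq:chi} give
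\[
k\|\psi\|^2+k\|\bar\partial\chi(t_n)\|^2\le C\int_{t_{n-1}}^{t_n}\big(\mathcal{F}(u)^2+\mathcal{F}(u_t)^2+k^2\|u_{tt}\|^2\big)\ud s=:Ca_n .
\]
Let $E_n:=\|\xi^n\|_A^2$, the norm being that of time $t_n$. By the Cauchy-Schwarz inequality and \eqref{eq:equiv}, we have $2k\ip{\bar\partial\xi^n}{\xi^n}_A\ge E_n-(1+Ck)E_{n-1}$. Since $\bar\partial\xi^n=z+\bar\partial\chi(t_n)$, it follows from \eqref{eq:key} that
\[
(1-C\sigma k)E_n\le(1+Ck)E_{n-1}+Ca_n+Ck\big(\sigma\mathcal{F}(u(t_n))^2+\mathcal{E}(u(t_n))^2\big).
\]
For $C\sigma k\le1/2$, iteration gives the error bound. The stability bound follows in the same way, with $u$ replaced by zero, $w^n=U^n$ and $\psi=-f(t_n)$.
\end{proof}

No lower bound on $k$ is needed, and $\delta$ does not depend on $k$.

\section{Instability on non-uniform meshes}\label{sec:unstable}
We now drop Assumption \ref{ass}, and take $c=f=0$.

\subsection{Bloch waves}
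Consider the mesh of $\mathbb{R}$ with period $\ell=\ell_1+\ell_2$, generated by $T_1=(0,\ell_1)$ and $T_2=(\ell_1,\ell)$. Let $b=1$ and $\varepsilon=0$. On $T_i$ and its translates, we take $\delta=\delta_i>0$, and we set $\theta_i:=\delta_i/\ell_i$. For $\omega\in\mathbb{R}$, let $s:=\mathrm{i}\omega$, and let $V^\omega$ be the space of continuous, complex-valued, piecewise $\mathbb{P}_p$ functions with $V(x+\ell)=e^{s\ell}V(x)$. For $W\in V^\omega$, the function $e^{\lambda t}W$ solves the SUPG equations if and only if
\begin{equation}\label{eq:bloch}
\int_0^\ell r\,(V+\delta V_x)\ud x=0\quad\text{for all }V\in V^{-\omega},\qquad r:=\lambda W+W_x .
\end{equation}
With the normalisation $W(0)=1$, this is a system of $2p$ equations for $\lambda$ and $2p-1$ nodal values. It depends analytically on $(s,\delta_1,\delta_2)$, with real coefficients.

At $\omega=0$ it has the solution $(\lambda,W)=(0,1)$. Its linearisation there is $\int_0^\ell(\lambda'+W'_x)(V+\delta V_x)\ud x=0$, for an unknown pair $(\lambda',W')$ with $W'\in V^0$ and $W'(0)=0$. Taking $V=1$ gives $\lambda'=0$. Taking $V=\overline{W'}$ and real parts then gives $W'=0$. The implicit function theorem thus provides an analytic branch $(\lambda,W)$, whose Taylor coefficients in $s$ are real.

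The pair $(-s,\Pi e^{sx})$ solves \eqref{eq:bloch} up to $O(\omega^{p+1})$. Therefore, on $T_1$ and $T_2$,
\begin{equation}\label{eq:cons}
\lambda=-s+O(\omega^{p+1}),\qquad\partial_x^j(W-e^{sx})=O(\omega^{p+1})\quad(0\le j\le p),\qquad r=O(\omega^{p+1}).
\end{equation}
Choosing $V=\overline W$ in \eqref{eq:bloch}, we obtain
\begin{equation}\label{eq:energy}
\Real\lambda\int_0^\ell|W|^2\ud x=-\Real\sum_{i=1}^2\delta_i\int_{T_i}r\,\overline{W}_x\ud x .
\end{equation}
To evaluate the right-hand side, we localise \eqref{eq:bloch}. For a mesh node $x_j$ with piecewise linear hat function $\varphi$, let $\mu_j$ be the integral of $r(\varphi+\delta\varphi_x)$ over the element to the left of $x_j$. The integral over the element to the right is then $-\mu_j$, while test functions supported in one element give zero. Hence
\begin{equation}\label{eq:local}
\int_{T_i}r\,(v+\delta_iv_x)\ud x=[\mu v]_i\qquad\text{for all }v\in\mathbb{P}_p(T_i).
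\end{equation}
Here $[\cdot]_i$ denotes the value at the right endpoint of $T_i$ minus that at the left endpoint, and $\{\cdot\}_i$ will denote their mean. The sequence $e^{-sx_j}\mu_j$ is $2$-periodic and of size $O(\omega^{p+1})$.

\subsection{Linear elements}
\begin{lemma}\label{lem:p1}
Let $p=1$ and $\Theta:=\theta_1+\theta_2$. Then $\Real\lambda=\ell\,\Gamma\omega^4/(144\Theta^2)+O(\omega^5)$, where
\[
\Gamma:=4(\delta_1-\delta_2)(\ell_1-\ell_2)-\Theta(\ell_1-\ell_2)^2-12\theta_1\theta_2(\theta_2\ell_1^2+\theta_1\ell_2^2).
\]
\end{lemma}
\begin{proof}
Let $c_i$ be the midpoint of $T_i$. Taking $v=1$ and $v=(x-c_i)/\ell_i$ in \eqref{eq:local}, we get
\begin{equation}\label{eq:p1}
[\mu]_i=\lambda\ell_i\{W\}_i+[W]_i,\qquad\{\mu\}_i-\theta_i[\mu]_i=\tfrac1{12}\lambda\ell_i[W]_i .
\end{equation}
We first improve \eqref{eq:cons}. We have $\int_0^\ell r\ud x=(e^{s\ell}-1)\mu_0=O(\omega^3)$. Also, $W-e^{sx}$ is $O(\omega^2)$ and vanishes at $0$ and $\ell$, so that $\int_0^\ell(W_x-sW)\ud x=O(\omega^3)$. Subtracting, we find $\lambda=-s+O(\omega^3)$.

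Write $\mu_j=e^{sx_j}(s^2m_j+s^3n_j+O(\omega^4))$, with real $2$-periodic sequences $m$ and $n$. Using the first relation in \eqref{eq:p1} for the last line, we have
\[
\begin{aligned}
e^{-sc_i}[\mu]_i&=s^2[m]_i+s^3([n]_i+\ell_i\{m\}_i)+O(\omega^4),\\
e^{-sc_i}\{\mu\}_i&=s^2\{m\}_i+s^3(\{n\}_i+\tfrac14\ell_i[m]_i)+O(\omega^4),\\
e^{-sc_i}[W]_i&=s\ell_i+s^2[m]_i+O(\omega^3).
\end{aligned}
\]
At orders $s^2$ and $s^3$, the second relation in \eqref{eq:p1} therefore reads
\[
\{m\}_i-\theta_i[m]_i=-\tfrac1{12}\ell_i^2,\qquad\{n\}_i-\theta_i[n]_i=\delta_i\{m\}_i-\tfrac13\ell_i[m]_i .
\]
By periodicity, the means do not depend on $i$ and the differences alternate in sign. With $J:=[m]_1$, $q:=-\{m\}_1$ and $N:=[n]_1$, the solution is
\[
J=\frac{\ell(\ell_1-\ell_2)}{12\Theta},\qquad q=\frac{\theta_2\ell_1^2+\theta_1\ell_2^2}{12\Theta},\qquad N=\frac{(\delta_1-\delta_2)q+\ell J/3}{\Theta}.
\]
The right-hand side of \eqref{eq:energy} equals $-\Real\sum_i\theta_i[\mu]_i\overline{[W]_i}$. Its term of order $s^3$ is imaginary before taking real parts, so that
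\[
\ell\Real\lambda=\omega^4\big((\delta_1-\delta_2)N-\Theta J^2-(\delta_1\ell_1+\delta_2\ell_2)q\big)+O(\omega^5).
\]
The result follows from the identity $(\delta_1-\delta_2)^2-\Theta(\delta_1\ell_1+\delta_2\ell_2)=-\theta_1\theta_2\ell^2$.
\end{proof}

\begin{remark}[A direct check]
For $\ell_1=3$, $\ell_2=1$ and $\theta_1=\theta_2=1/6$, the determinant of the $2\times2$ system \eqref{eq:bloch} vanishes if and only if
\[
(222-3Z-27Z^{-1})\lambda^2+(112-16Z+96Z^{-1})\lambda+80-16Z-64Z^{-1}=0,\qquad Z:=e^{4s}.
\]
The small root is $\lambda=-s+\frac16s^3+\frac7{36}s^4+O(s^5)$, in agreement with $\Gamma=7/9$.
\end{remark}

\subsection{Elements of even degree}
Let $P(\theta):=\sum_{j=0}^p\frac{(p+j)!}{j!\,(p-j)!}\theta^j$ and $Q(\theta):=P(\theta)-P(-\theta)$. For $\theta>0$, we have $|P(-\theta)|<P(\theta)$, and $Q$ is positive and strictly increasing.

\begin{lemma}\label{lem:even}
Let $p$ be even. Then
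\[
\Real\lambda=(-1)^{p/2}K\,(\delta_1-\delta_2)\big(Q(\theta_2)\ell_1^{p+1}-Q(\theta_1)\ell_2^{p+1}\big)\,\omega^{p+2}+O(\omega^{p+3}),
\]
with $K>0$ depending analytically on $\delta_1,\delta_2$.
\end{lemma}
\begin{proof}
Let $\mathcal{L}$ be the Legendre polynomial of degree $p$ on $T_i$, equal to $1$ at both endpoints. The polynomial $v:=\sum_{j=0}^p(-\delta_i\partial_x)^j\mathcal{L}$ satisfies $v+\delta_iv_x=\mathcal{L}$. It equals $P(\theta_i)$ at the left endpoint and $P(-\theta_i)$ at the right one. Moreover, with $c_p:=p!/(2p+1)!$, we have
\[
\int_{T_i}r\mathcal{L}\ud x=c_p\ell_i^{p+1}\partial_x^pr,\qquad\partial_x^pr=\lambda\partial_x^pW=-s^{p+1}+O(\omega^{p+2}).
\]
Writing $\mu_j=e^{sx_j}(s^{p+1}m_j+O(\omega^{p+2}))$, with $m_2=m_0$, we deduce from \eqref{eq:local} that
\[
P(\theta_1)m_0-P(-\theta_1)m_1=c_p\ell_1^{p+1},\qquad P(\theta_2)m_1-P(-\theta_2)m_0=c_p\ell_2^{p+1}.
\]
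Consequently,
\[
m_0-m_1=c_p\,\frac{Q(\theta_2)\ell_1^{p+1}-Q(\theta_1)\ell_2^{p+1}}{P(\theta_1)P(\theta_2)-P(-\theta_1)P(-\theta_2)},
\]
and the denominator is positive. Finally, $\overline W_x=-s+O(\omega^2)$ and $\int_{T_i}r\ud x=[\mu]_i$, so that \eqref{eq:energy} gives
\[
\ell\Real\lambda=s^{p+2}(\delta_1-\delta_2)(m_1-m_0)+O(\omega^{p+3}).
\]
Since $s^{p+2}=-(-1)^{p/2}\omega^{p+2}$, the claim follows.
\end{proof}

\subsection{Exponential growth}
In the remainder, $h$ denotes a scaling factor with $(\ell h)^{-1}\in\mathbb{N}$. We scale the above mesh and parameters by $h$, which gives a quasi-uniform mesh of the unit torus. For $\omega\in2\pi h\mathbb{Z}$, the function
\begin{equation}\label{eq:wave}
U(x,t)=e^{\lambda t/h}\,W(x/h)
\end{equation}
solves \eqref{eq:supg} on this mesh. It is complex-valued, but at any given time its real or its imaginary part is amplified at least as much as $U$ itself.

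\begin{theorem}[Instability]\label{thm:unstable}
Let $\Omega$ be the unit torus, and consider any of the following cases.
\begin{itemize}
\item[(a)] $d=1$, $p=1$, $b=1$ and $\delta|_T=\theta h_T$, with $\theta>0$ and $(\ell_1-\ell_2)^2>6\theta^2(\ell_1^2+\ell_2^2)$.
\item[(b)] $d=2$, $p=1$, $b$ is a constant unit vector and $\delta|_T=\theta h_T$, with $\theta>0$ and $0<\theta b_1\le1/14$. The mesh has rows of height $h$ and columns of widths $2h$ and $h$, alternately. Each rectangle is cut along its ascending diagonal.
\item[(c)] $d=1$, $p\equiv0\pmod4$, $b=1$ and $\delta|_T=\theta h_T$, with any $\theta>0$ and any $\ell_1\ne\ell_2$.
\item[(d)] $d=1$, $p\equiv2\pmod4$, $b=1$, the mesh is uniform, and $\delta_1\ne\delta_2$.
\end{itemize}
Then there are $\gamma,\varepsilon_0,k_0>0$ such that, for all sufficiently small $h$ and all $0\le\varepsilon\le\varepsilon_0h$, the method \eqref{eq:supg} has a nonzero solution with
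\[
\|U(t)\|\ge e^{\gamma t/h}\|U(0)\|\qquad\text{for all }t\ge0 .
\]
For every $k\le k_0h$, the method \eqref{eq:euler} has a nonzero solution with $\|U^n\|\ge e^{\gamma t_n/(2h)}\|U^0\|$.
\end{theorem}
\begin{proof}
In case (a), $\Gamma=2\theta\big((\ell_1-\ell_2)^2-6\theta^2(\ell_1^2+\ell_2^2)\big)>0$. In cases (c) and (d), the leading coefficient in Lemma \ref{lem:even} is positive. Thus $\Real\lambda>0$ on some interval $[\omega_0,2\omega_0]$.

After scaling, diffusion enters \eqref{eq:bloch} through the single parameter $\varepsilon/h$, which can be included in the implicit function theorem. By continuity, $\Real\lambda\ge\gamma>0$ on that interval whenever $\varepsilon/h\le\varepsilon_0$. For small $h$, the interval contains a point of $2\pi h\mathbb{Z}$, and \eqref{eq:wave} is the required solution. The implicit Euler method multiplies this wave by $(1-k\lambda/h)^{-1}$ at each step, and $|1-k\lambda/h|^2\le1-\gamma k/h$ provided $k|\lambda|^2\le\gamma h$.

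In case (b), let $U$ depend on $x_1$ only. By translation invariance in $x_2$, all nodal basis functions on one vertical mesh line give the same residual. Their sum is a one-dimensional hat function. Hence $U$ solves the two-dimensional method if and only if it solves the one-dimensional method with velocity $b_1$. After rescaling time by $b_1$, we are in the setting of Lemma \ref{lem:p1}, with $\ell_1=2$, $\ell_2=1$, $\delta_1=\sqrt5\,a$, $\delta_2=\sqrt2\,a$ and $a:=\theta b_1$. Then
\[
\Gamma=a\Big(\tfrac72\sqrt5-5\sqrt2-(48\sqrt5+15\sqrt2)a^2\Big)\ge a\,(0.75-129a^2)>0
\]
for $0<a\le1/14$, and we conclude as before.
\end{proof}

For $\theta=1/\sqrt{15}$, the condition in (a) says that the ratio of the element lengths exceeds $3$. For any $\ell_1\neq\ell_2$, it holds once $\theta$ is small enough, so no smallness condition on $\theta$ restores stability. Case (b) includes the common value $\theta=1/2$. The next result shows that neither rough data nor periodicity is responsible for the failure.

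\begin{corollary}
Consider case (a) of Theorem \ref{thm:unstable}.
\begin{itemize}
\item[(i)] For $\varepsilon=0$ and each $t>0$, there is a function $u_0\in C^\infty(\Omega)$, independent of $h$, such that the solutions with $U(0)=\Pi u_0$ satisfy $\limsup_{h\to0}\|U(t)\|=\infty$.
\item[(ii)] On $\Omega=(0,1)$, with Dirichlet conditions and $0\le\varepsilon\le\varepsilon_0h$, there are $t_0,c_1>0$ such that, for all small $h$, some nonzero solution satisfies $\|U(t_0)\|\ge c_1e^{\gamma t_0/h}\|U(0)\|$.
\end{itemize}
\end{corollary}
\begin{proof}
Consider a node whose left and right elements have lengths $h\ell_-$ and $h\ell_+$. Its row of the mass matrix, divided by $h$, is
\[
\Big(\ \ell_-(\tfrac16+\tfrac\theta2),\quad\ell_-(\tfrac13+\tfrac\theta2)+\ell_+(\tfrac13-\tfrac\theta2),\quad\ell_+(\tfrac16-\tfrac\theta2)\ \Big).
\]
The condition in (a) forces $\theta<1/2$, so this matrix $M$ is strictly diagonally dominant, uniformly in $h$. In particular, the method is uniquely solvable.

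(i) The initial value of \eqref{eq:wave} is the interpolant of $e^{\mathrm{i}\omega x/h}(\alpha_0+\alpha_1e^{2\pi\mathrm{i}x/(\ell h)})$, for some bounded $\alpha_0,\alpha_1$. The $C^m$-norm of this function is $O(h^{-m})$ for each $m$, whereas $\|U(t)\|$ grows exponentially in $1/h$. Thus the linear maps $u_0\mapsto U(t)$, from $C^\infty(\Omega)$ to $L_2(\Omega)$, are not equicontinuous. The Banach-Steinhaus theorem gives the claim.

(ii) Let $\tilde U$ be the wave \eqref{eq:wave}, and let $U$ be the Dirichlet solution with the same initial values at the interior nodes. The vector $E$ of interior nodal values of $U-\tilde U$ solves $hM\dot E+GE=F$, with $E(0)=0$. Here $G$ is tridiagonal with bounded entries, and $F$ is supported at the two nodes next to the boundary, with $|F|\le Ce^{Ct/h}$. For small $\alpha>0$, the matrix $M$ remains uniformly diagonally dominant after conjugation with the weights $\exp(\alpha\,{\rm dist}(x_j,\partial\Omega)/h)$. Gr\"onwall's Lemma in the weighted maximum norm then yields $|E_j(t)|\le Ce^{(Ct-\alpha/4)/h}$ at the nodes of $[1/4,3/4]$. At $t_0:=\alpha/(4C)$ this is bounded, while the $L_2(1/4,3/4)$-norm of $\tilde U(t_0)$ is at least a constant times $e^{\gamma t_0/h}$.
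\end{proof}

Finally, we show that the exponent in \eqref{eq:sigma} cannot be increased.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $p$ be even, $d=1$, $b=1$, $\varepsilon=0$, $\ell_1>\ell_2$ and $\tau_0>0$. Take
\[
\delta_1=\tau_0(1+(-1)^{p/2}\eta),\qquad\delta_2=\tau_0(1-(-1)^{p/2}\eta),
\]
so that \eqref{eq:A1} and \eqref{eq:A2} hold with $\tau=\tau_0h$ and $\eta_T=\eta$. There are $\eta_1,c_2>0$ such that, for all small $h$ and all $h^{p/(2p+2)}\le\eta\le\eta_1$, the method \eqref{eq:supg} has a nonzero solution with
\[
\|U(t)\|\ge\exp\big(c_2\,\eta^{2+2/p}\,t/h\big)\|U(0)\|\qquad\text{for all }t\ge0 .
\]
Consequently, this family of methods is uniformly stable on bounded time intervals if and only if $\eta=O(h^{p/(2p+2)})$, for $\eta\le\min\{\eta_0,\eta_1\}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:even}, $\Real\lambda=\omega^{p+2}H(\omega,\eta)$, with $H$ real analytic near the origin. At $\eta=0$ we have $\theta_1<\theta_2$, so that $Q(\theta_2)\ell_1^{p+1}>Q(\theta_1)\ell_2^{p+1}$ and $\partial_\eta H(0,0)>0$.

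For $\eta=0$ the parameter is constant. Choosing $V=\overline{(1+\tau_0\lambda)W}$ in \eqref{eq:bloch} gives the analogue of \eqref{eq:const}, viz.,
\[
\Real\lambda\int_0^\ell\big(|W|^2+\tau_0^2|W_x|^2\big)\ud x=-\tau_0\int_0^\ell|r|^2\ud x .
\]
By \eqref{eq:cons}, this shows that $H(\omega,0)=O(\omega^p)$. Hence, for some $c_3,C_3>0$ and all small $\omega,\eta\ge0$,
\[
\Real\lambda\ge\omega^{p+2}(c_3\eta-C_3\omega^p).
\]
Let $\omega_1:=(c_3\eta/(2C_3))^{1/p}$. On $[\omega_1/2,\omega_1]$, we have $\Real\lambda\ge c_2\eta^{2+2/p}$. Since $\eta^{1/p}\ge h^{1/(2p+2)}$, this interval contains a point of $2\pi h\mathbb{Z}$ for small $h$, and \eqref{eq:wave} gives the lower bound. The last statement follows by combining it with Theorem \ref{thm:semi}.
\end{proof}

Two finer questions remain. We have not shown that the exponent $2+2/p$ is attained for odd $p$, nor that the bound on $\nabla\tau$ in \eqref{eq:A2} is necessary.

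\end{document}
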